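# Monge–Ampère measures on contact sets by one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Nezza and Trapani proved that if a $\theta$-plurisubharmonic function $\varphi$ lies below a function $f$ with bounded Laplacian, then $\theta_\varphi^n=\theta_f^n$ on $\{\varphi=f\}$. Their proof rests on the second-order regularity of rooftop envelopes. We give a short local proof of the full theorem, including its mixed form. It uses convolution, the mean value inequality and one integration by parts. No envelope appears.

## 1. Introduction

Let $(X,\omega)$ be a compact Kähler manifold of dimension $n$. Write $\theta_\varphi=\theta+dd^c\varphi$, and let $C^{1,\bar1}$ denote the continuous functions whose distributional Laplacian $\Delta_\omega f=\operatorname{tr}_\omega dd^cf$ is locally bounded.

**Theorem A** (Di Nezza–Trapani [DT]). *For $1\le j\le n$, let $\theta^j$ be a smooth closed real $(1,1)$-form on $X$ with pseudoeffective class. Let $\varphi_j$ be $\theta^j$-psh, let $f_j\in C^{1,\bar1}(X)$, and assume $\varphi_j\le f_j$. Put $Z=\bigcap_j\{\varphi_j=f_j\}$. Then*
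$$
\mathbf 1_Z\,\theta^1_{\varphi_1}\wedge\dots\wedge\theta^n_{\varphi_n}
=\mathbf 1_Z\,\theta^1_{f_1}\wedge\dots\wedge\theta^n_{f_n},
$$
*where the left side is the non-pluripolar product. In particular, $\mathbf 1_{\{\varphi=f\}}\theta_\varphi^n=\mathbf 1_{\{\varphi=f\}}\theta_f^n$ whenever $\varphi$ is $\theta$-psh and $\varphi\le f\in C^{1,\bar1}(X)$.*

### Previous work

For the envelope of a smooth obstacle, the identity is due to Berman, for big line bundles [Be09] and for big and nef classes [Be19]. Ross and Witt Nyström [RWN] treated envelopes with prescribed singularities on line bundles.

The proof of Theorem A in [DT], inspired by [WN], approximates $\varphi$ by rooftop envelopes. Its main input is the theorem of Darvas and Rubinstein [DR] that the envelope $P_\omega(\min(f_1,f_2))$ has bounded Laplacian when $f_1$ and $f_2$ do. It also uses:

- the concentration of the Monge–Ampère measure of an envelope on its contact set;
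- the vanishing of Sobolev derivatives almost everywhere on level sets;
- convergence in capacity with quasi-continuous weights;
- a separate maximum principle for the reverse inequality;
- two polynomial arguments, to pass from Kähler to pseudoeffective classes and then to mixed products.

The recent account in Xia's book [X, Theorem 2.4.7] also goes through rooftop envelopes. Di Nezza and Lu [DL] proved a variant for $\theta$-psh obstacles of finite entropy in big and nef classes, as an application of their geodesic distance formula.

### What is new

We give a proof that needs neither the regularity of envelopes nor any of the five ingredients listed above. It establishes the following local statement, in every degree.

**Theorem B.** *Let $\Omega\subset\mathbb C^n$ be open, with a smooth Hermitian metric $\omega$, and let $1\le p\le n$. Let $u_1,\dots,u_p$ be bounded psh functions on $\Omega$ with $u_j\le f_j\in C^{1,\bar1}(\Omega)$. Put $Z=\bigcap_j\{u_j=f_j\}$. Then*
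$$
\mathbf 1_Z\,dd^cu_1\wedge\dots\wedge dd^cu_p=\mathbf 1_Z\,dd^cf_1\wedge\dots\wedge dd^cf_p .
$$

The idea is as follows. Let $K$ be a compact subset of $\{u=f\}$, and let $u_\varepsilon,f_\varepsilon$ be the usual convolutions. For a large constant $A$, replacing $u$ by $\max(u,u_\varepsilon-A\varepsilon^2)$ does not change $dd^cu\wedge T$ on $K$. The new function is within $O(\varepsilon^2)$ of $f_\varepsilon$ on the $\varepsilon$-neighbourhood $K_\varepsilon$ of $K$. A cutoff function for $K$ at scale $\varepsilon$ has second derivatives $O(\varepsilon^{-2})$, supported in $K_\varepsilon\setminus K$. After integration by parts the powers of $\varepsilon$ cancel, and the error is bounded by the mass of $T$ on $K_\varepsilon\setminus K$. This mass tends to zero however irregular $K$ is.

Two of the underlying ideas are classical. Quadratic growth at contact points is the first step in the theory of the obstacle problem [C]. Comparing $u$ with a lowered regularization is familiar from Hölder estimates for Monge–Ampère equations [K].

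## 2. Notation and two standard facts

Let $B_r$ be the Euclidean ball of radius $r$ about $0$, and let $\Delta$ be the Euclidean Laplacian. Fix a smooth radial function $\rho$ of integral $1$ that is positive on $B_1$ and zero elsewhere. Put $\rho_\varepsilon=\varepsilon^{-2n}\rho(\cdot/\varepsilon)$ and $h_\varepsilon=h*\rho_\varepsilon$. If $u$ is psh, then $u_\varepsilon$ is smooth and psh, and it decreases to $u$ at every point as $\varepsilon\downarrow0$. For a compact set $K$, put $K_\varepsilon=\{z:\operatorname{dist}(z,K)<\varepsilon\}$.

For $u$ bounded and psh and $T$ a closed positive current, the closed positive current $dd^cu\wedge T$ is defined as $dd^c(uT)$.

We use two standard facts. Both already underlie the statement of Theorem A: the first gives meaning to its right side, and the second makes the definition of its left side consistent.

**(F1)** *If $f\in C^{1,\bar1}$, then $f\in W^{2,q}_{\rm loc}$ for every $q<\infty$.*

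This is linear elliptic regularity. In particular $f$ is $C^1$, and products of forms $dd^cf_j$ have coefficients in every $L^q_{\rm loc}$ with $q<\infty$.

**(F2)** *If $u$ is bounded and psh, $g$ is smooth and psh, and $T$ is closed and positive, then*
$$dd^c\max(u,g)\wedge T=dd^cu\wedge T\quad\text{on }\{u>g\}.$$

This is the simplest case of Bedford–Taylor locality [BT87], and we recall why it holds. Put $v=\max(u,g)$ and $v^\delta=\max(u_\delta,g)$. Since $\{u_\delta>g\}$ is open,
$$(v^\delta-g)\,dd^cv^\delta\wedge T=(v^\delta-g)\,dd^cu_\delta\wedge T .$$
The current $a\,dd^cb\wedge T$ is weakly continuous under decreasing limits of psh functions $a,b$ with locally bounded limits ([BT82]; [D, Theorem III.3.7]). Letting $\delta\downarrow0$ gives $(v-g)\,dd^cv\wedge T=(v-g)\,dd^cu\wedge T$, which is (F2).

## 3. The proof

In Lemma 1 and Proposition 2, $u$ is a bounded psh function on $\Omega$ with $u\le f\in C^{1,\bar1}(\Omega)$, and $K$ is a compact subset of $\{u=f\}$. The radii $r,\varepsilon$ are small. Constants $C$ are independent of $r$, of $\varepsilon$, and of the point of $K$ under consideration.

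### 3.1. Mean values at a contact point

**Lemma 1.**

- (a) $u_\varepsilon-u\le C\varepsilon^2$ *on* $K$.
- (b) $0\le f_\varepsilon-u_\varepsilon\le C\varepsilon^2$ *on* $K_\varepsilon$.
- (c) $|dd^cf_\varepsilon|\le C$ *on* $K_\varepsilon$.

*Proof.* Take any point of $K$ as the origin, and subtract a constant so that $u(0)=f(0)=0$. Near $0$, put
$$
w=f-u,\qquad \tilde u(z)=\frac1{2\pi}\int_0^{2\pi}u(e^{it}z)\,dt .
$$
Then $w\ge0$ by hypothesis, and $\tilde u\ge0$ by the mean value inequality on complex lines. The functions $u$ and $\tilde u$ have the same integral against any radial function. We claim that
$$
\int_{B_r}(\tilde u+w)\le Cr^{2n+2}. \tag{1}
$$

The integrand is nonnegative, and the operation $u\mapsto\tilde u$ commutes with complex linear maps. So a complex linear change of coordinates of bounded distortion only affects the constant in (1). To prove (1), we may therefore assume that $\Delta_\omega$ and $\Delta$ have the same coefficients at $0$. The distortion needed for this is bounded uniformly over $K$.

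Then $|\Delta f|\le C+C|z|\,|D^2f|$ almost everywhere. By Hölder's inequality and (F1),
$$
\int_{B_r}|\Delta f|\le Cr^{2n}+Cr\cdot r^{2n-1}\|D^2f\|_{L^{2n}(B_r)}\le Cr^{2n}.
$$
By Green's formula, the mean $m(r)$ of $f$ over $\partial B_r$ satisfies $m'(r)=|\partial B_r|^{-1}\int_{B_r}\Delta f\le Cr$. Since $m(0)=0$, we get $m(r)\le Cr^2$. Hence $\int_{B_r}(\tilde u+w)=\int_{B_r}f\le Cr^{2n+2}$, which proves (1).

Return to the original coordinates. By (1), $u_\varepsilon(0)=\int\tilde u\,\rho_\varepsilon\le C\varepsilon^2$. This is (a).

Now let $y\in B_\varepsilon$. The kernel $\rho_\varepsilon(y-\cdot)$ is supported in $B_{2\varepsilon}$. It is $O(\varepsilon^{-2n})$, and its second derivatives are $O(\varepsilon^{-2n-2})$. So (1) gives
$$
0\le w_\varepsilon(y)\le C\varepsilon^2,\qquad |dd^cw_\varepsilon(y)|\le C .
$$
The first estimate is (b).

Finally, $\rho_\varepsilon(y-\cdot)\le C\rho_{3\varepsilon}$ and $\Delta u$ is a positive measure. Using (1) once more,
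$$
\Delta u_\varepsilon(y)\le C\int\rho_{3\varepsilon}\,\Delta u=C\int\tilde u\,\Delta\rho_{3\varepsilon}\le C .
$$
A positive $(1,1)$-form is controlled by its trace, so $|dd^cu_\varepsilon(y)|\le C$. Since $f_\varepsilon=u_\varepsilon+w_\varepsilon$, this proves (c). ∎

### 3.2. The integration by parts

**Proposition 2.** *For every closed positive current $T$ of bidegree $(n-1,n-1)$ on $\Omega$,*
$$
\int_K dd^cu\wedge T=\lim_{\varepsilon\to0}\int_K dd^cf_\varepsilon\wedge T .
$$

*Proof.* Let $\sigma$ be the trace measure of $T$. The sets $K_\varepsilon\setminus K$ decrease to the empty set, so
$$
\sigma(K_\varepsilon\setminus K)\to0. \tag{2}
$$
Put $\chi^\varepsilon=\mathbf 1_{K_{\varepsilon/2}}*\rho_{\varepsilon/4}$. This smooth function takes values in $[0,1]$, equals $1$ on $K_{\varepsilon/4}$, has compact support in $K_\varepsilon$, and satisfies $|dd^c\chi^\varepsilon|\le C\varepsilon^{-2}$.

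Fix $A$ larger than the constant in Lemma 1(a), and define the psh function
$$
v^\varepsilon=\max(u,\;u_\varepsilon-A\varepsilon^2)
$$
on a fixed neighbourhood of $K$. Note that $u\le v^\varepsilon\le u_\varepsilon$. We evaluate
$$
I_\varepsilon=\int\chi^\varepsilon\,dd^cv^\varepsilon\wedge T
$$
in two ways.

*Comparison with $u$.* By Lemma 1(a), $K\subset\{u>u_\varepsilon-A\varepsilon^2\}$. Positivity and (F2) give
$$
I_\varepsilon\ge\int_Kdd^cv^\varepsilon\wedge T=\int_Kdd^cu\wedge T .
$$
On the other hand, $v^\varepsilon\to u$ boundedly and at every point. By dominated convergence $v^\varepsilon T\to uT$, so $dd^cv^\varepsilon\wedge T\to dd^cu\wedge T$ weakly. Since $\chi^\varepsilon\le\chi^\delta$ for $\varepsilon\le\delta/4$,
$$
\limsup_{\varepsilon\to0}I_\varepsilon\le\int\chi^\delta\,dd^cu\wedge T\le\int_{K_\delta}dd^cu\wedge T .
$$
Letting $\delta\to0$, we conclude that
$$
I_\varepsilon\to\int_Kdd^cu\wedge T. \tag{3}
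$$

*Comparison with $f_\varepsilon$.* We integrate by parts, which here is just the definition of $dd^cv^\varepsilon\wedge T$. As $\chi^\varepsilon=1$ near $K$, we obtain
$$
I_\varepsilon-\int_Kdd^cf_\varepsilon\wedge T
=\int_{K_\varepsilon\setminus K}\Big[(v^\varepsilon-f_\varepsilon)\,dd^c\chi^\varepsilon+\chi^\varepsilon\,dd^cf_\varepsilon\Big]\wedge T. \tag{4}
$$
We have $|v^\varepsilon-u_\varepsilon|\le A\varepsilon^2$, so Lemma 1(b) gives $|v^\varepsilon-f_\varepsilon|\le C\varepsilon^2$ at every point of $K_\varepsilon$. Together with Lemma 1(c), this bounds the form in brackets independently of $\varepsilon$. Thus (4) is $O(\sigma(K_\varepsilon\setminus K))$, and the proposition follows from (2) and (3). ∎

### 3.3. Proof of Theorem B

The set $Z=\bigcap_j\{u_j\ge f_j\}$ is closed, by upper semicontinuity. Put
$$
S_k=dd^cu_1\wedge\dots\wedge dd^cu_k,\qquad F_k=dd^cf_1\wedge\dots\wedge dd^cf_k,\qquad S_0=F_0=1 .
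$$
We show by induction on $k\le p$ that $\mathbf 1_ZS_k=\mathbf 1_ZF_k$. The case $k=0$ is trivial.

Let $k\ge1$, let $K\subset Z$ be compact, and let $\gamma$ be a product of $n-k$ forms $i\alpha\wedge\bar\alpha$, where each $\alpha$ is a constant $(1,0)$-form. Apply Proposition 2 to $u_k$, $f_k$ and $T=S_{k-1}\wedge\gamma$, and then use the induction hypothesis:
$$
\begin{aligned}
\int_KS_k\wedge\gamma
&=\lim_{\varepsilon\to0}\int_Kdd^c(f_k)_\varepsilon\wedge S_{k-1}\wedge\gamma\\
&=\lim_{\varepsilon\to0}\int_Kdd^c(f_k)_\varepsilon\wedge F_{k-1}\wedge\gamma
=\int_KF_k\wedge\gamma .
\end{aligned}
$$
The last equality holds because, by (F1), $dd^c(f_k)_\varepsilon\to dd^cf_k$ in $L^2_{\rm loc}$ and $F_{k-1}$ has $L^2_{\rm loc}$ coefficients.

By inner regularity, $\mathbf 1_ZS_k\wedge\gamma=\mathbf 1_ZF_k\wedge\gamma$. The forms $\gamma$ span the constant $(n-k,n-k)$-forms, so $\mathbf 1_ZS_k=\mathbf 1_ZF_k$. ∎

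### 3.4. Proof of Theorem A

The statement is local. Take a coordinate ball $\Omega$ such that $\theta^j=dd^ch_j$, with $h_j$ smooth near $\overline\Omega$. Choose $M$ with $h_j+f_j>-M$ on $\overline\Omega$ for all $j$, and put
$$u_j=\max(h_j+\varphi_j,\,-M).$$
Then $u_j$ is bounded and psh, and $u_j\le h_j+f_j$, with equality exactly where $\varphi_j=f_j$.

By the definition of the non-pluripolar product [BEGZ, Definition 1.1], the measure $\theta^1_{\varphi_1}\wedge\dots\wedge\theta^n_{\varphi_n}$ equals $dd^cu_1\wedge\dots\wedge dd^cu_n$ on $\bigcap_j\{h_j+\varphi_j>-M\}$. This set contains $Z\cap\Omega$. Theorem B, applied with the obstacles $h_j+f_j$, finishes the proof. ∎

## 4. Remarks

**Other manifolds.** The proof never uses compactness or the Kähler condition. Theorem A therefore holds on every Hermitian manifold, with the non-pluripolar product understood as a Borel measure.

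**Arbitrary currents.** If $f$ is $C^2$, then $dd^cf_\varepsilon\to dd^cf$ locally uniformly. Applying Proposition 2 to the currents $T\wedge\gamma$ gives
$$
\mathbf 1_{\{u=f\}}\,dd^cu\wedge T=\mathbf 1_{\{u=f\}}\,dd^cf\wedge T
$$
for every bounded psh $u\le f$ and every closed positive current $T$. So for $C^2$ obstacles, a single factor can be replaced without any contact condition on the others.

**The hypothesis $\varphi\le f$.** This hypothesis appears in the abstract and in Theorem 3.2 of the arXiv version of [DT], and is left implicit in its introduction. It cannot be dropped. On $\mathbb P^1$, take $\theta=dd^c\log(1+|z|^2)$, $\varphi=\log\max(1,|z|^2)-\log(1+|z|^2)$ and $f=-\log2$. Then $\{\varphi=f\}$ is the unit circle, which carries all the mass of $\theta_\varphi$ and none of that of $\theta_f$.
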